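\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\weak}{\rightharpoonup}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\Cs}{C^\infty_{c,\sigma}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\av}{av}

\begin{document}

\title{Local and nonlocal homogenization of non-Newtonian flows\\ in critically perforated domains}
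\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study stationary and evolutionary incompressible non-Newtonian flows in three dimensional domains with holes of critical size. If the stress has growth exponent $r>2$, the limit is always a Navier--Stokes system with a local nonlinear Brinkman friction. Only the capacity of the holes is restricted; their shapes and positions are arbitrary. For separated holes the result includes $r=2$, and hence all Carreau--Yasuda fluids. For periodic holes we compute the friction. The threshold $2$ is sharp: for power law fluids with $r$ slightly below $2$, we construct holes that obey the same capacity bound and produce a nonlocal limit. The main tool is a map, built with the Radon transform, that collapses the holes at a cost bounded by their capacity.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns generalized Newtonian fluids flowing past many small fixed obstacles. Let $\Om\subset\R^3$ be a bounded Lipschitz domain. Let $K_\e\subset\Om$ be compact sets, the holes, indexed by a sequence $\e\to0$, and put $\Om_\e=\Om\setminus K_\e$. We consider the stationary Navier--Stokes equations (NSE)
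\begin{equation}\label{NS}
\begin{cases}
-\dv S(Du_\e)+\dv(u_\e\otimes u_\e)+\nabla p_\e=f&\text{in }\Om_\e,\\
\dv u_\e=0&\text{in }\Om_\e,\\
u_\e=0&\text{on }\partial\Om_\e,
\end{cases}
\end{equation}
and their evolutionary version. Here $Du$ is the symmetric gradient. Except in Section~\ref{sec:nonlocal}, the stress $S:\R^{3\times3}_{sym}\to\R^{3\times3}_{sym}$ satisfies $S(0)=0$ and, for some $r\ge2$,
\begin{equation}\label{S}
\begin{aligned}
(S(A)-S(B)):(A-B)&\ge c|A-B|^r,\\
|S(A)-S(B)|&\le C(1+|A|+|B|)^{r-2}|A-B|.
\end{aligned}
\end{equation}
The model case is the Carreau--Yasuda law
\begin{equation}\label{CY}
S(A)=\Big(\eta_\infty+(\eta_0-\eta_\infty)(1+\kappa_0|A|^a)^{\frac{\bar r-2}{a}}\Big)A,\qquad \eta_0>\eta_\infty>0,\ \kappa_0>0,\ a\ge1,\ \bar r>1.
\end{equation}
It satisfies \eqref{S} with $r=\max\{2,\bar r\}$. The power law $|A|^{r-2}A$ with $r\geq 2$ is another example.

The holes are described by a finite measure $\mu\geq 0$ on $\R^3$ such that
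\begin{equation}\label{trace}
\int|v|^r\,d\mu\le C\int|\nabla v|^r\,dx\qquad\text{for all }v\in C_c^\infty(\Om).
\end{equation}
This holds if $\mu(B(x,s))\le Cs^\beta$ for all balls and some $\beta>\max\{3-r,0\}$, see \cite[Section~7.2]{AH}. Volume and surface distributions are therefore included. We use one of two hypotheses.
\begin{itemize}
\item[(H1)] \emph{General holes.} There are Lipschitz functions $\phi_\e$, supported in a fixed ball, with $\phi_\e\ge1$ on $K_\e$, $\phi_\e\weak0$ in $W^{1,r}(\R^3)$, and $|\nabla\phi_\e|^r\,dx\to\mu$ weakly$^*$.
\item[(H2)] \emph{Separated holes.} The set $K_\e$ is covered by finitely many balls $B(x_i,a_i)$ centred in $\Om$. The balls $B(x_i,2a_i)$ are disjoint, $\max_ia_i\to0$, and $\sum_ia_i^{3-r}\delta_{x_i}\to\mu$ weakly$^*$.
\end{itemize}
Hypothesis (H1) only says that the $r$-capacity of the holes stays bounded and does not concentrate. For $r<3$ it follows from (H2), for a subsequence and a measure bounded by $C\mu$, even without disjointness. It thus covers overlapping Poisson holes of intensity $\e^{-3}$ and radii $\e^{3/(3-r)}\varrho_i$, with i.i.d.\ $\varrho_i$, under the sole condition $\mathbb E\varrho_i^{3-r}<\infty$. For $r=3$ it covers periodic holes of radius $\exp(-\e^{-3/2})$.

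\subsection{Previous results}

For Newtonian fluids and periodic holes of size $\e^\alpha$, the works of Tartar \cite{Tar} and Allaire \cite{All} identify three regimes. The limit is Darcy's law for $1\le\alpha<3$ and Brinkman's law for $\alpha=3$, while the holes have no effect for $\alpha>3$. At the critical size, Feireisl, Namlyeyeva and Ne\v casov\'a \cite{FNN} treat the evolutionary equations, Hillairet \cite{Hil} treats non-periodic holes, and Giunti and H\"ofer \cite{GH} treat random balls.

For non-Newtonian fluids, Darcy's law at $\alpha=1$ is derived in \cite{BM,LQ}. H\"ofer, Lu and Oschmann \cite{HLO}, whose work is our starting point, obtain a linear Darcy law with viscosity $\eta_0$ for Carreau--Yasuda fluids and $1<\alpha<\frac32$. At the other end, Lu, Qian and Zhang \cite{LQZ} show that stationary flows do not see the holes if $\alpha>3$ and $\frac{6(\alpha-1)}{4\alpha-5}<r<3-\frac3\alpha$. The only result at the critical size that we know of is due to Fratrovi\'c and Maru\v si\'c-Paloka \cite{FM}. They use $\Gamma$-convergence to derive a nonlinear Brinkman law for stationary power law flows without inertia and with periodic holes.

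Without incompressibility, the theory started by Cioranescu and Murat \cite{CM} needs no geometric assumptions. For monotone equations and systems the limit always contains a local zero order term, see Dal Maso and Murat \cite{DMM} and Casado-D\'\i az and Garroni \cite{CG}. These proofs multiply test functions by cut-offs. For fluids, the resulting divergence has to be corrected, which is where assumptions on the shape and separation of the holes usually enter.

\subsection{Summary of the main results}

Assume (H1) with $r>2$, or (H2) with $2\le r<3$. We show that, along a subsequence, the limit of \eqref{NS} is
\begin{equation}\label{Br}
-\dv S(Du)+\dv(u\otimes u)+F(x,u)\mu+\nabla p=f,\qquad\dv u=0,\qquad u|_{\partial\Om}=0.
\end{equation}
More precisely:
\begin{itemize}
\item The friction $F$ is monotone, does not depend on $f$, and is bounded from below by the capacity of the holes (Theorem~\ref{thm:stat}).
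\item For periodic holes, $F$ is the drag of one hole in a fluid governed by the behaviour of $S$ at infinite shear (Theorem~\ref{thm:per}). For shear thinning Carreau--Yasuda fluids it is linear and involves $\eta_\infty$, in contrast with the viscosity $\eta_0$ in \cite{HLO}.
\item The same friction appears in the evolutionary problem, for arbitrarily large data. This includes the range $r<\frac{11}5$, where the solution is not an admissible test function (Theorem~\ref{thm:evol}).
\item For power law fluids with $r_0<r<2$, there are holes satisfying (H1) whose limit is nonlocal, and so is not a Brinkman law (Theorem~\ref{thm:nonlocal}).
\end{itemize}
We do not treat general holes at $r=2$, and our counterexample does not cover all $r\in(1,2)$. We also give no convergence rates and no convergence of the pressure.

\subsection{Elements of the proof and structure of the paper}

We never invert the divergence in a general perforated domain. Instead, we construct a map $\Phi_\e$ that is close to the identity, is locally constant near $K_\e$, and has second derivatives controlled by $\mu$. The Piola transform under $\Phi_\e$ turns solenoidal fields into admissible test functions. Composition with $\Phi_\e$ gives cut-offs that can be applied to vector potentials without disturbing the no-slip condition. Cutting off potentials is a standard device, see e.g.\ \cite{ILN}; the map is the new ingredient. Section~\ref{sec:tools} states these tools. Appendix~\ref{app} constructs $\Phi_\e$ from the classical smoothing property of the Radon transform \cite{Nat}.

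Section~\ref{sec:stat} treats the stationary problem. We compare defect measures in the spirit of \cite{DMM,CG} and, like \cite{LQZ}, use the solenoidal Lipschitz truncation of \cite{BDS}. Section~\ref{sec:evol} treats the evolutionary problem by a monotonicity argument at Lebesgue points in time. A related pointwise argument appears in the existence theory of Zhikov \cite{Zhi}.

Section~\ref{sec:nonlocal} contains the counterexample. For $r<2$, thin pipes have small capacity. A tree of such pipes can transmit the large pressure on small obstacles over a macroscopic distance. Nonlocal effects of thin structures are known for highly conducting fibres \cite{BB}; here they are caused by incompressibility.

\section{Toolbox}\label{sec:tools}

\subsection{Notations and weak solutions}

All fields are extended by zero. We write $r'=r/(r-1)$, $\|\cdot\|_q$ for the $L^q$ norm, and $(\cdot,\cdot)$ for the $L^2$ product. The space $\Cs(U)$ consists of the solenoidal fields in $C_c^\infty(U;\R^3)$. Let $V$ and $V_\e$ be the closures of $\Cs(\Om)$ and $\Cs(\Om_\e)$ in the norm $\|v\|=\|\nabla v\|_r$. By mollification, $V_\e$ contains every solenoidal $W^{1,r}$ field with compact support in $\Om_\e$. By \eqref{trace}, $V$ maps continuously into $L^r(\Om,\mu)$. Constants do not depend on $\e$.

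Define $\cS,\cN:V\to V'$ by
\[
\langle\cS u,v\rangle=\int_\Om S(Du):Dv,\qquad\langle\cN(u),v\rangle=\int_\Om u\otimes u:\nabla v.
\]
Then $\langle\cN(u),u\rangle=0$, and $\cN$ is continuous from $L^4$ to $V'$. By \eqref{S} and Korn's inequality,
\begin{equation}\label{mon}
\langle\cS u-\cS v,u-v\rangle\ge c\|u-v\|^r,\qquad\|\cS u-\cS v\|_{V'}\le C(1+\|u\|+\|v\|)^{r-2}\|u-v\|.
\end{equation}

\begin{defi}
Let $f\in V'$. A weak solution of \eqref{NS} is a field $u_\e\in V_\e$ with $\langle\cS u_\e,v\rangle=\langle f+\cN(u_\e),v\rangle$ for all $v\in V_\e$. A weak solution of \eqref{Br} is a field $u\in V$ with $\cA_Fu=f+\cN(u)$ in $V'$, where
\[
\langle\cA_Fu,v\rangle=\int_\Om S(Du):Dv+\int_\Om F(x,u)\cdot v\,d\mu.
\]
\end{defi}

\subsection{Truncations and inverse of divergence}

\begin{lemma}[{\cite[Theorem~4.2]{BDS}}]\label{lem:BDS}
Let $B$ be a ball and let $y_\e\weak0$ in $W_0^{1,r}(B)$ be solenoidal. For all large $j$ there are numbers $\lambda_{\e,j}\in[2^{2^j},2^{2^{j+1}}]$, sets $O_{\e,j}$, and solenoidal fields $y_{\e,j}\in W_0^{1,\infty}(2B)$ such that
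\[
y_{\e,j}=y_\e\ \text{ outside }O_{\e,j},\qquad\|\nabla y_{\e,j}\|_\infty\le C\lambda_{\e,j},\qquad\lambda_{\e,j}^r|O_{\e,j}|\le C2^{-j},
\]
and $y_{\e,j}\to0$ uniformly as $\e\to0$.
\end{lemma}

\begin{lemma}[{\cite[Proposition~A.2]{FJM}}]\label{lem:FJM}
Let $B$ be a ball, $1<s<\infty$, $G\in W^{2,s}(B)$ and $\lambda>0$. There is $G^\lambda$ with $\|G^\lambda\|_{W^{2,\infty}(B)}\le C\lambda$ and $|\{G^\lambda\ne G\}|\le C\lambda^{-s}\|G\|_{W^{2,s}(B)}^s$.
\end{lemma}

We also use Bogovski\u\i's operator \cite[Section~III.3]{Gal}. On a bounded Lipschitz domain it solves $\dv w=g$ for $g$ of mean zero, with $w\in W^{1,r}_0$ and $\|\nabla w\|_r\le C\|g\|_r$. It preserves $C_c^\infty$. The constant is scale invariant. It is uniform for unions of a fixed number of convex sets whose proportions and overlaps do not degenerate.

\subsection{Collapsing maps and test functions}

\begin{proposition}\label{prop:collapse}
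Assume (H1) with $r>2$, or (H2) with $2\le r<3$. Then there are maps $\Phi_\e:\R^3\to\R^3$ with $\Phi_\e-\id\in W^{2,\infty}$ such that
\begin{itemize}
\item[(i)] $\nabla\Phi_\e=0$ in a neighbourhood of $K_\e$;
\item[(ii)] $\Phi_\e\to\id$ uniformly, $\|\nabla\Phi_\e\|_\infty\le C$, and $|\{\Phi_\e\ne\id\}|\to0$;
\item[(iii)] $\limsup\int\psi|\nabla^2\Phi_\e|^r\le C\int\psi\,d\mu$ for every bounded continuous $\psi\ge0$.
\end{itemize}
\end{proposition}

Let $W_\e$ be the adjugate matrix of $\nabla\Phi_\e$, with columns $W_\e^j$. For a Lipschitz field $v$ put
\[
\Phi_\e^*v=W_\e\,(v\circ\Phi_\e).
\]

\begin{lemma}\label{lem:test}
In the setting of Proposition~\ref{prop:collapse}, the following holds for small $\e$.
\begin{itemize}
\item[(a)] If $v\in\Cs(\Om)$, then $\Phi_\e^*v\in V_\e$, $\Phi_\e^*v\weak v$, and
$\nabla\Phi_\e^*v-\nabla v-\sum_jv_j\nabla W_\e^j\to0$ in $L^r$.
\item[(b)] Every $v\in V$ is the weak limit of fields $v_\e\in V_\e$ with $\limsup\|v_\e\|\le C\|v\|$.
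\item[(c)] Let $v_\e$ be solenoidal, uniformly Lipschitz, and supported in a fixed compact subset of $\Om$. If $v_\e\to0$ uniformly, then $\Phi_\e^*v_\e\in V_\e$ and $\|\Phi_\e^*v_\e-v_\e\|\to0$.
\item[(d)] Let $y_\e\in V_\e$, $y_\e\weak0$, and $\varphi\in C_c^\infty(\Om)$. Then there are $\hat y_\e\in V_\e$ with $\hat y_\e\weak0$ and $\nabla\hat y_\e-\varphi\nabla y_\e\to0$ in $L^r$.
\end{itemize}
\end{lemma}

\begin{proof}
Piola's identity gives $\dv\Phi_\e^*v=\det\nabla\Phi_\e\,(\dv v)\circ\Phi_\e$ for smooth $v$. By approximation, $\Phi_\e^*$ preserves solenoidal Lipschitz fields. In (a) and (c), the pull-back vanishes near $K_\e$ and near $\partial\Om$, so it belongs to $V_\e$. Moreover,
\[
\nabla\Phi_\e^*v=\sum_j(v_j\circ\Phi_\e)\nabla W_\e^j+W_\e\nabla(v\circ\Phi_\e),\qquad|\nabla W_\e|\le C|\nabla^2\Phi_\e|.
\]
The second term is bounded by $C\|\nabla v\|_\infty$ and equals $\nabla v$ a.e.\ on $\{\Phi_\e=\id\}$. This proves (a) and (c). For smooth $v$, (a), (iii) and \eqref{trace} give $\limsup\|\Phi_\e^*v\|\le C\|v\|$. Density and a diagonal argument give (b).

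For (d), let $A_\e=\curl(-\Delta)^{-1}y_\e$. Then $\curl A_\e=y_\e$ and $A_\e\weak0$ in $W^{2,r}(\Om)$. Since $r>\frac32$, we have $A_\e\to0$ uniformly and in $W^{1,r}(\Om)$. Put $\varphi_\e=\varphi\circ\Phi_\e$ and
\[
\hat y_\e=\curl(\varphi_\e A_\e)=\varphi_\e y_\e+\nabla\varphi_\e\times A_\e.
\]
If $y_\e\in\Cs(\Om_\e)$, this field has compact support in $\Om_\e$, because $\nabla\varphi_\e=0$ near $K_\e$. By continuity, $\hat y_\e\in V_\e$ in general. Finally, $\varphi_\e\to\varphi$ uniformly and
\[
\|\nabla\hat y_\e-\varphi_\e\nabla y_\e\|_r\le C\|\nabla\varphi_\e\|_\infty\|\nabla A_\e\|_{L^r(\Om)}+C\|\nabla^2\varphi_\e\|_r\|A_\e\|_{L^\infty(\Om)}\to0.\qedhere
\]
\end{proof}

\section{Stationary NSE}\label{sec:stat}

\subsection{Homogenization for general holes}

For compact $K\subset\Om$, let $\operatorname{cap}_r(K)$ be the infimum of $\|\nabla\phi\|_r^r$ over $\phi\in W_0^{1,r}(\Om)$ with $\phi\geq1$ near $K$.

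\begin{theorem}\label{thm:stat}
Let $S$ satisfy \eqref{S}. Assume (H1) with $r>2$, or (H2) with $2\le r<3$. Then there are a subsequence and a function $F:\Om\times\R^3\to\R^3$, $\mu$-measurable in $x$, with $F(x,0)=0$ and
\begin{equation}\label{F}
\begin{aligned}
(F(x,\xi)-F(x,\xi'))\cdot(\xi-\xi')&\ge0,\\
|F(x,\xi)-F(x,\xi')|&\le C(|\xi|+|\xi'|)^{r'(r-2)}|\xi-\xi'|^{\frac1{r-1}},
\end{aligned}
\end{equation}
such that the following holds along this subsequence.
\begin{itemize}
\item[(i)] For every $f\in V'$, weak solutions $u_\e$ of \eqref{NS} are bounded in $V$. Whenever $u_\e\weak u$ along a further subsequence, $u$ is a weak solution of \eqref{Br} and $Du_\e\to Du$ in measure. If the convective terms are dropped, $u_\e$ converges weakly to the unique solution of $\cA_Fu=f$.
\item[(ii)] For every compact $G\subset\Om$ and every $\xi\in\R^3$,
\[
\int_GF(x,\xi)\cdot\xi\,d\mu\ge c|\xi|^r\limsup_{\e\to0}\operatorname{cap}_r(K_\e\cap G).
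\]
\end{itemize}
\end{theorem}

\subsubsection{The limit operator}

For $f\in V'$, let $R_\e f\in V_\e$ be the unique solution of $\langle\cS R_\e f,v\rangle=\langle f,v\rangle$ for all $v\in V_\e$. By \eqref{mon},
\begin{equation}\label{Re}
c\|R_\e f-R_\e g\|^r\le\langle f-g,R_\e f-R_\e g\rangle.
\end{equation}
So the maps $R_\e$ are uniformly H\"older continuous, and $R_\e0=0$. Since $V'$ is separable, we may pass to a subsequence such that $R_\e f\weak Rf$ for every $f$. The map $R:V'\to V$ is continuous and monotone.

\begin{lemma}\label{lem:A}
The map $R$ is bijective. Its inverse $\cA:V\to V'$ is continuous, and $\|\cA u\|_{V'}\le C(1+\|u\|)^{r-1}$.
\end{lemma}

\begin{proof}
Testing with the fields of Lemma~\ref{lem:test}(b) gives $\|f-g\|_{V'}\le C\limsup\|\cS R_\e f-\cS R_\e g\|_{V'}$. By \eqref{mon} and \eqref{Re},
\[
\|f-g\|_{V'}\le C(1+\|f\|_{V'}+\|g\|_{V'})^{\frac{r-2}{r-1}}\langle f-g,Rf-Rg\rangle^{1/r}.
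\]
Taking $g=0$, we get $\langle f,Rf\rangle\ge c\|f\|_{V'}^{r'}$ for $\|f\|_{V'}\ge1$. Hence $R$ is onto by the Browder--Minty theorem, and the growth bound holds. The displayed estimate gives injectivity and the continuity of the inverse.
\end{proof}

For $u\in V$ we call $u^\e=R_\e\cA u$ the \emph{corrector} of $u$. By construction,
\begin{equation}\label{corr}
u^\e\in V_\e,\qquad u^\e\weak u,\qquad\langle\cS u^\e,v\rangle=\langle\cA u,v\rangle\quad\text{for all }v\in V_\e.
\end{equation}
Together with Lemma~\ref{lem:test}(d), this gives the localization principle
\begin{equation}\label{loc}
\int\varphi\,S(Du^\e):Dy_\e\to0\qquad\text{if }\varphi\in C_c^\infty(\Om),\ y_\e\in V_\e,\ y_\e\weak0.
\end{equation}

\begin{lemma}\label{lem:ae}
For every $u\in V$, $Du^\e\to Du$ in measure. In particular, $S(Du^\e)\weak S(Du)$ in $L^{r'}$.
\end{lemma}

\begin{proof}
Let $B$ be a ball with $2B\Subset\Om$, and let $0\le\varphi\in C_c^\infty(B)$. Let $A_\e$ be the potential of $u^\e-u$, as in the proof of Lemma~\ref{lem:test}(d), and put $y_\e=\curl(\varphi A_\e)$. Then $y_\e\weak0$ and $Dy_\e-\varphi D(u^\e-u)\to0$ in $L^r$. Let $y_{\e,j}$ be given by Lemma~\ref{lem:BDS}. Testing \eqref{corr} with $\Phi_\e^*y_{\e,j}$ and using Lemma~\ref{lem:test}(c), we find for fixed $j$ that
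\[
\int(S(Du^\e)-S(Du)):Dy_{\e,j}\to0.
\]
The part of this integral over $O_{\e,j}$ is at most $C2^{-j/r}$. By \eqref{S},
\[
\limsup_{\e\to0}\int_{\Om\setminus O_{\e,j}}\varphi|Du^\e-Du|^r\le C2^{-j/r}.
\]
Since $|O_{\e,j}|\le C2^{-j}$, the claim follows on letting $j\to\infty$.
\end{proof}

\subsubsection{Proof of Theorem \ref{thm:stat}}

\emph{Step 1: the friction measure.} Let $u\in\Cs(\Om)$. Let $\tau_u$ be a weak$^*$ limit, as a vector measure on $\Om$, of $(S(Du^\e):DW_\e^j)_{j=1,2,3}$. Test \eqref{corr} with $\Phi_\e^*v$. Lemmas~\ref{lem:test}(a) and~\ref{lem:ae} give
\begin{equation}\label{tau}
\langle\cA u,v\rangle=\int S(Du):Dv+\int v\cdot d\tau_u\qquad\text{for all }v\in\Cs(\Om).
\end{equation}

\emph{Step 2: comparison of two fields.} Let $u,z\in\Cs(\Om)$, and take a subsequence along which $\tau_u$ and $\tau_z$ exist. By Lemma~\ref{lem:ae} there are sets $E_\e\supset\{\Phi_\e\ne\id\}$ with $|E_\e|\to0$, outside of which $Du^\e-Du$ and $Dz^\e-Dz$ tend to zero uniformly. Put
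\[
y_\e=u^\e-z^\e-\Phi_\e^*(u-z).
\]
Then $y_\e\in V_\e$ and $y_\e\weak0$. Outside $E_\e$, $Dy_\e\to0$ uniformly. On $E_\e$,
\[
Dy_\e=D(u^\e-z^\e)-\sum_j(u-z)_jDW_\e^j+o(1)\quad\text{in }L^r.
\]
Applying \eqref{loc} to $u^\e$ and to $z^\e$ therefore yields, for $\varphi\in C_c^\infty(\Om)$,
\begin{equation}\label{defect}
\lim_{\e\to0}\int_{E_\e}\varphi\,(S(Du^\e)-S(Dz^\e)):D(u^\e-z^\e)=\int\varphi\,(u-z)\cdot d(\tau_u-\tau_z).
\end{equation}
Let $\lambda_{u,z}$ be a weak$^*$ limit of $1_{E_\e}|D(u^\e-z^\e)|^r$. Define $\lambda_{u,0}$ and $\lambda_{z,0}$ in the same way; the corrector of $0$ is $0$. By \eqref{S} and \eqref{defect},
\begin{equation}\label{lam}
c\,\lambda_{u,z}\le(u-z)\cdot(\tau_u-\tau_z).
\end{equation}
Next, $DW_\e^j=0$ a.e.\ outside $E_\e$. H\"older's inequality, \eqref{S} and Proposition~\ref{prop:collapse}(iii) give, first with continuous weights and then for Borel sets $G\subset\Om$,
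\begin{equation}\label{Hol}
|\tau_u-\tau_z|(G)\le C\big(\lambda_{u,0}(G)+\lambda_{z,0}(G)\big)^{\frac{r-2}r}\lambda_{u,z}(G)^{\frac1r}\mu(G)^{\frac1r}.
\end{equation}

Take $z=0$ first. By \eqref{Hol}, $\tau_u=h_u\mu$ for a density $h_u$. By \eqref{lam}, $\lambda_{u,0}\le C|u||h_u|\mu$. Differentiating \eqref{Hol} with respect to $\mu$ gives $|h_u|\le C(|u||h_u|)^{1/r'}$. Hence $|h_u|\le C|u|^{r-1}$ and $\lambda_{u,0}\le C|u|^r\mu$. For general $z$, the same argument gives
\[
|h_u-h_z|\le C(|u|+|z|)^{r-2}\big(|u-z||h_u-h_z|\big)^{1/r}.
\]
Together with \eqref{lam}, this shows that $\mu$-a.e.
\begin{equation}\label{h}
(h_u-h_z)\cdot(u-z)\ge0,\qquad|h_u-h_z|\le C(|u|+|z|)^{r'(r-2)}|u-z|^{\frac1{r-1}}.
\end{equation}

\emph{Step 3: definition of $F$.} Let $\Om^k\Subset\Om$ be an increasing sequence of open sets exhausting $\Om$. For $\xi\in\mathbb Q^3$, choose $u_{\xi,k}\in\Cs(\Om)$ equal to $\xi$ on $\Om^k$; the curl of a cut-off of $\frac12\xi\times x$ will do. Fix a subsequence along which all $\tau_{u_{\xi,k}}$ exist, and set
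\[
F(x,\xi)=h_{u_{\xi,k}}(x)\qquad\text{for }x\in\Om^k.
\]
By \eqref{h}, this definition is consistent outside a $\mu$-null set, on which we put $F=0$. Also by \eqref{h}, $F$ extends continuously to all $\xi\in\R^3$ and satisfies \eqref{F}.

Now let $u\in\Cs(\Om)$ be arbitrary. Using \eqref{h} with $z=u_{\xi,k}$ and letting $\xi\to u(x)$, we see that every possible limit $\tau_u$ equals $F(x,u)\mu$. By \eqref{tau}, $\cA u=\cA_Fu$. Both operators are continuous from $V$ to $V'$, by Lemma~\ref{lem:A}, \eqref{trace} and \eqref{F}. Therefore
\begin{equation}\label{AF}
\cA=\cA_F\quad\text{on }V.
\end{equation}

\emph{Step 4: proof of (i).} Testing with $u_\e$ gives the bound. If $u_\e\weak u$, then $u_\e\to u$ in $L^4$, so $f+\cN(u_\e)\to g:=f+\cN(u)$ in $V'$. Since $u_\e=R_\e(f+\cN(u_\e))$, \eqref{Re} gives $\|u_\e-R_\e g\|\to0$. Thus $u=Rg$, that is, $\cA_Fu=g$. Moreover $R_\e g=u^\e$, so Lemma~\ref{lem:ae} gives the convergence in measure. Without convection, $u_\e=R_\e f\weak\cA_F^{-1}f$.

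\emph{Step 5: proof of (ii).} Let $\xi\neq0$. Let $\chi\in C_c^\infty(\Om;[0,1])$ equal $1$ near $G$, and let $u\in\Cs(\Om)$ equal $\xi$ near $\supp\chi$. Approximate $u^\e$ by fields in $\Cs(\Om_\e)$ and use $\chi(\xi-u^\e)\cdot\xi/|\xi|^2$ as a competitor for the capacity. Korn's inequality and \eqref{defect} with $z=0$ give
\[
|\xi|^r\limsup\operatorname{cap}_r(K_\e\cap G)\le C\limsup\int\chi^r|Du^\e|^r\le C\int\chi^rF(x,\xi)\cdot\xi\,d\mu.
\]
It remains to let $\chi$ decrease to $1_G$. \qed

\subsection{Periodic holes}

Let $2\le r<3$ and let $\mathcal T\subset B(0,1)$ be compact. Let $K_\e$ be the union of the sets
\[
\e k+a_\e\mathcal T,\qquad a_\e=\e^{\frac3{3-r}},
\]
over all $k\in\mathbb Z^3$ whose cell $\e(k+[-\frac12,\frac12]^3)$ lies in $\Om$. Then (H2) holds with $\mu=dx$ on $\Om$. We assume that $S_\infty(A)=\lim_{s\to\infty}s^{1-r}S(sA)$ exists. By \eqref{S}, the limit is locally uniform, and $S_\infty$ satisfies \eqref{S} without the summand $1$.

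Let $\mathcal W$ be the completion of $\Cs(\R^3\setminus\mathcal T)$ in the norm $\|\nabla\cdot\|_r$. Let $Y^\xi$ be a smooth solenoidal field, linear in $\xi$, that vanishes near $\overline{B(0,1)}$ and equals $\xi$ outside $B(0,2)$. By monotonicity, there is a unique $Z^\xi\in Y^\xi+\mathcal W$ with
\begin{equation}\label{ext}
\int S_\infty(DZ^\xi):D\psi=0\qquad\text{for all }\psi\in\mathcal W.
\end{equation}
Define the drag by $F_\infty(\xi)\cdot\xi'=\int S_\infty(DZ^\xi):DY^{\xi'}$. It does not depend on the choice of $Y^\xi$.

\begin{theorem}\label{thm:per}
For these holes, Theorem~\ref{thm:stat} holds for the whole sequence, with $F(x,\xi)\mu=F_\infty(\xi)\,dx$.
\end{theorem}

\begin{remark}
Consider the law \eqref{CY}. If $\bar r<2$, the critical size is $\e^3$ and $F_\infty(\xi)=\frac12\eta_\infty M_0\xi$, where $M_0$ is the Stokes resistance matrix of $\mathcal T$, normalized as in \cite{HLO}. If $2<\bar r<3$, the critical size is $\e^{3/(3-\bar r)}$ and $F_\infty$ is homogeneous of degree $\bar r-1$.
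\end{remark}

\begin{proof}
We use the explicit maps \eqref{explicit}. We may then choose $Y^\xi$ so that $W_\e\xi=Y^\xi((x-\e k)/a_\e)$ in each cell. Fix $\xi$, an open cube $G\Subset\Om$, a field $u\in\Cs(\Om)$ equal to $\xi$ on $G$, and $0\le\varphi\in C_c^\infty(G)$. Let $Y\in Y^\xi+\Cs(\R^3\setminus\mathcal T)$ be close to $Z^\xi$, and put
\[
\omega=\|S_\infty(DY)-S_\infty(DZ^\xi)\|_{r'}.
\]
Let $Y_\e$ be obtained from $\Phi_\e^*u$ by replacing it with $Y((x-\e k)/a_\e)$ in each cell contained in $G$. Then $y_\e=u^\e-Y_\e$ belongs to $V_\e$ and $y_\e\weak0$. Since $a_\e^{3-r}=\e^3$, we have $S(DY_\e)-S_\infty(DY_\e)\to0$ in $L^{r'}(\supp\varphi)$. By \eqref{S} and \eqref{loc},
\begin{equation}\label{per1}
c\int\varphi|Dy_\e|^r\le-\int\varphi\,S_\infty(DY_\e):Dy_\e+o(1).
\end{equation}

Let $y_k=y_\e(\e k+a_\e\,\cdot)$, and let $\bar y_k$ be its mean over $B_\e=B(0,\e/(2a_\e))$. Cut off $y_k-\bar y_k$ in the annulus $B_\e\setminus\frac12B_\e$, correct the divergence there with Bogovski\u\i's operator, and add $\bar y_k-Y^{\bar y_k}$. The result $\psi_k$ belongs to $\mathcal W$. It satisfies $D\psi_k=Dy_k-DY^{\bar y_k}$ on $\supp DY$, and
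\[
\|\nabla\psi_k\|_r\le C\|\nabla y_k\|_{L^r(B_\e)}+C|\bar y_k|.
\]
Hence \eqref{ext} gives
\[
\Big|\int S_\infty(DY):Dy_k\Big|\le C\omega\|\nabla y_k\|_{L^r(B_\e)}+C|\bar y_k|.
\]
Multiply by $\e^3\varphi(\e k)$ and sum over $k$. The right-hand side of \eqref{per1} is then at most $C\omega\|y_\e\|+C\|y_\e\|_r+o(1)$. Thus $\limsup\int\varphi|D(u^\e-Y_\e)|^r\le C\omega$. By the definition of $\tau_u$,
\[
\int\varphi F_j(x,\xi)\,dx=\lim\int\varphi S(Du^\e):DW_\e^j=\int\varphi\,dx\int S_\infty(DY):DY^{e_j}+O(\omega^{1/r}).
\]
Letting $Y\to Z^\xi$ identifies $F$. The result does not depend on the subsequence.
\end{proof}

\section{Evolutionary NSE}\label{sec:evol}

We now add $\partial_tu_\e$ to the momentum equation in \eqref{NS} and prescribe $u_\e(0)=u_{\e0}$. Let $T>0$ and $f\in L^{r'}(0,T;V')$, and let $u_{\e0}$ belong to the closure of $V_\e$ in $L^2$.

\begin{defi}\label{def:evol}
A finite energy weak solution is a field $u_\e\in L^r(0,T;V_\e)\cap C_{\rm weak}([0,T];L^2)$ with $u_\e(0)=u_{\e0}$ and the following properties.
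\begin{itemize}
\item For all $v\in V_\e$ and all $0\le s\le t\le T$,
\begin{equation}\label{weak}
(u_\e(t)-u_\e(s),v)+\int_s^t\langle\cS u_\e,v\rangle=\int_s^t\langle f+\cN(u_\e),v\rangle.
\end{equation}
\item For $s=0$ and a.e.\ $s\in(0,T)$, and for all $t\ge s$,
\begin{equation}\label{EI}
\tfrac12\|u_\e(t)\|_2^2+\int_s^t\langle\cS u_\e,u_\e\rangle\le\tfrac12\|u_\e(s)\|_2^2+\int_s^t\langle f,u_\e\rangle.
\end{equation}
\end{itemize}
For the evolutionary version of \eqref{Br}, we replace $V_\e$ and $\cS$ by $V$ and $\cA_F$.
\end{defi}

\begin{theorem}\label{thm:evol}
Make the assumptions of Theorem~\ref{thm:stat}, and take the subsequence and the function $F$ given there. Let $u_\e$ be finite energy weak solutions with $u_{\e0}\to u_0$ in $L^2$. Then every subsequence has a further subsequence such that
\[
u_\e\weak u\ \text{ in }L^r(0,T;V),\qquad u_\e\to u\ \text{ in }L^2((0,T)\times\Om),
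\]
where $u$ is a finite energy weak solution of
\[
\partial_tu+\dv(u\otimes u)-\dv S(Du)+F(x,u)\mu+\nabla p=f,\qquad\dv u=0,\qquad u(0)=u_0.
\]
\end{theorem}

\begin{remark}
Inequality \eqref{EI} is Leray's strong form of the energy inequality. It holds automatically for $r\ge\frac{11}5$. The proof below uses only Lemma~\ref{lem:A} and \eqref{corr}. Applied to Galerkin subspaces of a fixed $V_\e$, it also shows that solutions in the sense of Definition~\ref{def:evol} exist.
\end{remark}

\subsection{Uniform bounds and compactness}

By \eqref{EI}, $u_\e$ is bounded in $L^\infty(0,T;L^2)\cap L^r(0,T;V)$. The inequality $\|v\|_4^2\le C\|v\|_2^{1/2}\|\nabla v\|_2^{3/2}$ shows that $\cN(u_\e)$ is bounded in $L^{4/3}(0,T;V')$.

Let $z\in V$, with corrector $z^\e$. By \eqref{weak}, the functions $t\mapsto(u_\e(t),z^\e)$ are equicontinuous. Since $z^\e\to z$ in $L^2$, we obtain along a subsequence that $u_\e\weak u$ in $L^r(0,T;V)$ and $u_\e\to u$ in $C_{\rm weak}([0,T];L^2)$. The embedding $V\subset L^2$ is compact, so $u_\e\to u$ in $L^2(0,T;L^2)$. By interpolation, $u_\e\to u$ in $L^2(0,T;L^4)$. Hence $\cN(u_\e)\to\cN(u)$ in $L^1(0,T;V')$. We may also assume that $u_\e(s)\to u(s)$ in $L^2$ for a.e.\ $s$.

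\subsection{Proof of Theorem \ref{thm:evol}}

Put $g=f+\cN(u)$. From \eqref{weak} with $v=z^\e$, we get for all $s\le t$
\begin{equation}\label{ev1}
\lim_{\e\to0}\int_s^t\langle\cS u_\e,z^\e\rangle=\int_s^t\langle g,z\rangle-(u(t)-u(s),z).
\end{equation}
The integrands on the left are bounded in $L^{r'}(0,T)$, so $t\mapsto(u(t),z)$ is absolutely continuous. Monotonicity and \eqref{corr} give
\begin{equation}\label{ev2}
\langle\cS u_\e,u_\e\rangle\ge\langle\cS u_\e,z^\e\rangle+\langle\cA z,u_\e-z^\e\rangle.
\end{equation}
Call $s$ \emph{good} if $u_\e(s)\to u(s)$ in $L^2$ and \eqref{EI} holds from $s$ for all $\e$. Almost every $s$ is good, and so is $s=0$. Insert \eqref{ev2} into \eqref{EI} and use \eqref{ev1}. For good $s$, all $t>s$ and all $z\in V$, we obtain
\begin{equation}\label{ev3}
\tfrac12\|u(t)\|_2^2-\tfrac12\|u(s)\|_2^2-(u(t)-u(s),z)+\int_s^t\langle\cA z,u-z\rangle\le\int_s^t\big(\langle f,u\rangle-\langle g,z\rangle\big).
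\end{equation}

Fix $v\in V$. Let $s$ be a good time at which $(u(\cdot),v)$ is differentiable and which is a Lebesgue point of $u\in L^r(0,T;V)$, of $g\in L^1(0,T;V')$, of $f$, and of $\langle f,u\rangle$. Since \eqref{ev3} holds for every $z$, we may take the time-independent field $z=u(s)+\delta v$, with $\delta\in\R$. The first three terms of \eqref{ev3} then add up to
\[
\tfrac12\|u(t)-u(s)\|_2^2-\delta(u(t)-u(s),v).
\]
Drop the square, divide by $t-s$, and let $t\downarrow s$. Because $\langle g(s),u(s)\rangle=\langle f(s),u(s)\rangle$, we find
\[
\delta\Big(\frac d{ds}(u(s),v)+\langle\cA(u(s)+\delta v),v\rangle-\langle g(s),v\rangle\Big)\ge0.
\]
Let $\delta\to0$ from both sides. The continuity of $\cA$ gives
\[
\frac d{ds}(u,v)+\langle\cA u,v\rangle=\langle g,v\rangle\qquad\text{for a.e.\ }s.
\]
By \eqref{AF}, this is the weak formulation of the limit system.

It remains to prove the energy inequality. The right-hand side of \eqref{ev1} is now known to equal $\int_s^t\langle\cA u,z\rangle$. So for every step function $z:(s,t)\to V$, \eqref{ev2} implies
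\[
\liminf_{\e\to0}\int_s^t\langle\cS u_\e,u_\e\rangle\ge\int_s^t\big(\langle\cA u,z\rangle+\langle\cA z,u-z\rangle\big).
\]
As $z\to u$ in $L^r(s,t;V)$, the right-hand side tends to $\int_s^t\langle\cA u,u\rangle$. We can therefore pass to the limit in \eqref{EI} at every good $s$. \qed

\section{Nonlocal limits for shear thinning fluids}\label{sec:nonlocal}

In this section $r<2$, $S(A)=|A|^{r-2}A$, and there is no convective term. The solution $R_\e f$ minimizes $\frac1r\int|Dv|^r-\langle f,v\rangle$ over $V_\e$. Consider the energies $\int|Dv|^r$ on $V_\e$, extended by $+\infty$ to $V$. Every subsequence has a further one along which they $\Gamma$-converge, in the weak topology of $V$, to a functional $\cE$ \cite[Chapter~8]{DM}. That is, $\liminf\int|Dv_\e|^r\ge\cE(v)$ whenever $v_\e\in V_\e$ and $v_\e\weak v$, and some sequence attains the limit $\cE(v)$.

\begin{theorem}\label{thm:nonlocal}
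There is $r_0<2$ with the following property. For every $r\in(r_0,2)$ there are holes in $\Om=(-10,10)^3$ satisfying (H1), and fields $u_1,u_2\in\Cs(\Om)$ with disjoint supports, such that every $\Gamma$-limit $\cE$ satisfies
\begin{equation}\label{gap}
\cE(u_1-u_2)<\cE(u_1+u_2)<\infty.
\end{equation}
Consequently, there is no subsequence along which $R_\e f$ converges weakly, for every $f\in V'$, to the solution of a Brinkman system $\cA_Fu=f$. Here $\mu$ may be any finite measure satisfying \eqref{trace}, and $F$ any monotone Carath\'eodory function with $|F(x,\xi)|\le C|\xi|^{r-1}$.
\end{theorem}

The last statement follows from \eqref{gap}. Suppose the limit were a Brinkman system, and pass to a $\Gamma$-convergent subsequence. For $v\in V$ and $f=\cA_Fv$, we would have $R_\e f\weak v$. By minimality,
\[
\cE(v)=\lim\int|DR_\e f|^r=\langle\cA_Fv,v\rangle.
\]
This expression is additive on fields with disjoint supports. Since $\cE$ is even, both sides of \eqref{gap} would equal $\cE(u_1)+\cE(u_2)$.

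We choose parameters in the following order: $\gamma$ small, $r\in(\frac74,2)$ close to $2$, $L$ large, $t$ small, and finally $n=1/\e\to\infty$. Constants without subscripts are independent of all of them. We write $\eta$ for any quantity that, for fixed $\gamma$, can be made arbitrarily small by the later choices. The symbol $o(1)$ refers to $n\to\infty$.

\subsection{The holes}

Since $(r-1)(2-r)>0$, we can fix $\Lambda$ with $4^{1/(3-r)}<\Lambda<2^r$. Then $3<\Lambda<4$. Define lengths by $\ell_0=L\rho$, by $\ell_k=\Lambda\ell_{k-1}$ for $k\le n$, and by $\ell_k=3\ell_{k-1}$ for $k>n$. The numbers
\[
\beta_k=4^k(\rho/\ell_k)^{3-r}
\]
do not depend on $\rho$. They decrease geometrically up to $k=n$ and increase geometrically afterwards. Let $m>n$ be the first index with $\beta_m\ge\beta_0$, and fix $\rho$ by $\ell_m=1$. Put $N=4^m$. Then $\rho\to0$, $m-n\to\infty$, and
\begin{equation}\label{beta}
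\kappa:=N\rho^{3-r}=\beta_m\in[L^{r-3},4L^{r-3}],\qquad\sum_{k\le m}\beta_k^{1/r}\le C_rL^{1-3/r}=\eta.
\end{equation}

We build a tree in the plane $x_3=0$. Its root $4e_2$ is the node of generation $m$. A node $b$ of generation $k\ge1$ has the four children $b+\ell_k(\pm e_1\pm e_2)$. It is joined to them by three segments of generation $k$ forming a letter H, whose bar is $[b-\ell_ke_1,b+\ell_ke_1]$. Each of the $N$ nodes $b$ of generation $0$ is joined by a segment of generation $0$, the \emph{stub}, to a point $x_i=b+\ell_0e_1$. We add the mirror image of the tree under $M(x_1,x_2,x_3)=(x_1,-x_2,x_3)$. We also add the \emph{trunk} $[-4e_2,4e_2]$, counted as a segment of generation $m$.

For a node $b$ of generation $k$, let $Q_b=b+[-2\ell_k,2\ell_k]^3$, and let $Q$ be the cube of the root. Since $3\le\ell_k/\ell_{k-1}\le4$, these cubes are nested along the tree and disjoint within each generation. For the same reason, each $x_i$ has distance at least $\ell_k/8$ from all segments of generation $k\ge1$.

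Set $t_0=t\rho$, and $t_k=2^k\sqrt t\,\rho$ for $k\ge1$. Let $\mathcal P_\lambda$ be the set of points whose distance, in the maximum norm, from a segment of some generation $k$ is less than $\lambda t_k$. With the cone $\mathcal C=\{|y|<2,\ |(y_2,y_3)|<\gamma y_1\}$, define
\[
K_\e=\Big(\overline{\mathcal P_2}\cup\bigcup_i\overline{B(x_i,\rho)}\Big)\setminus\Big(\mathcal P_1\cup\bigcup_i(x_i+\rho\,\mathcal C)\Big),
\]
where the unions include the mirror points. The obstacle thus consists of solid balls, the \emph{leaves}, joined by hollow pipes. The inside of the pipes communicates with the outer fluid only through a narrow funnel in each leaf.

Near $x_i$ we use the variable $y=(x-x_i)/\rho$. The \emph{cells} $x_i+\rho B_*$, with $B_*=B(0,L/4)$, are disjoint. Each meets no pipe except its own stub. From now on, $i$ runs over the $N$ leaves in $\{x_2>0\}$. We write $\av$ for the average over $i$, and $|a|_p=(\av|a_i|^p)^{1/p}$.

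There are at most $C4^{m-k}$ segments of generation $k$, and $\ell_k\le L\Lambda^k\rho$. Therefore
\begin{equation}\label{pipes}
4^{m-k}\ell_kt_k^{2-r}\le\kappa Lt^{1-r/2}(\Lambda2^{-r})^k.
\end{equation}
Let $\phi_\e$ be the maximum of standard cut-offs of the leaves, at scale $\rho$, and of the pipes, at scales $t_k$. By \eqref{beta} and \eqref{pipes}, $\phi_\e$ is bounded in $W^{1,r}$, and its support has vanishing volume. For fixed $j$ and large $n$, the cubes of generation $m-j$ have side $4\cdot3^{-j}$ and do not depend on $n$. Each carries at most $C_{r,L}4^{-j}+o(1)$ of $\int|\nabla\phi_\e|^r$, and the complement of these cubes and their mirror images carries $o(1)$. Any limit measure thus satisfies $\mu(B(x,s))\le C_{r,L}s^{\log4/\log3}$. As $\log4/\log3>3-r$, (H1) holds for a subsequence. We keep such a subsequence, along which $\kappa$ also converges.

Finally, choose $\chi\in C_c^\infty(\Om\cap\{x_2>1\})$ equal to $1$ near $Q$, and put
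\[
u_1=\curl(-\chi x_3e_2),\qquad u_2=Mu_1\circ M,\qquad u^+=u_1+u_2.
\]
Then $u^+=e_1$ on $Q$. We call a field $v$ \emph{even} if $Mv\circ M=v$, and \emph{odd} if $Mv\circ M=-v$.

\subsection{Fields with prescribed flux}

Fix a radial $\zeta\in C_c^\infty(B(0,1))$ of integral one. The \emph{bump} with centre $a$ and radius $s$ is $s^{-3}\zeta((\cdot-a)/s)$. Consider two bumps $\zeta^0,\zeta^1$ with radii comparable to $s$ and centres at distance $d$. Interpolate centres and radii linearly, obtaining bumps $\zeta^\tau$ with data $a_\tau,s_\tau$. The \emph{jet}
\[
J=\int_0^1\zeta^\tau\Big(\dot a_\tau+\frac{\dot s_\tau}{s_\tau}(x-a_\tau)\Big)d\tau
\]
is supported in the convex hull of the two balls and satisfies
\begin{equation}\label{jet}
\dv J=\zeta^0-\zeta^1,\qquad|J|\le Cs^{-2},\qquad\|\nabla J\|_r^r\le Cs^{2-3r}(s+d).
\end{equation}
We combine jets into three kinds of fields.

\emph{Fields in a cell.} In the variable $y$, let
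\[
s_j=(1-\gamma)^{j+1},\qquad d_j=\gamma s_j,\qquad\Sigma_j=\mathcal C\cap\{s_{j+1}<y_1<s_j\},\qquad0\le j\le j_*,
\]
where $j_*$ is the last index with $s_{j_*+1}\ge2t$. After scaling by $d_j$, the slices $\Sigma_j$ are close to a fixed cylinder. Let $\zeta_j$ be the bump of radius $d_j/4$ at the middle of the axis of $\Sigma_j$. Let $\zeta_*$ be the bump with centre $\frac L8(e_1+e_3)$ and radius $L/32$. Join $\zeta_*$ to $\zeta_0$ by jets through the bumps with centres $(1+2^k\gamma)e_1$ and radii $2^k\gamma/4$, for $1\le2^k\le L/(8\gamma)$. Call the sum $\psi_0$. Let $\psi_{j+1}-\psi_j$ be the jet from $\zeta_j$ to $\zeta_{j+1}$. These fields are supported in the fluid part of $B_*$, and
\begin{equation}\label{psi}
\dv\psi_j=\zeta_*-\zeta_j,\qquad\|\nabla\psi_0\|_r\le C\gamma^{-3/r'},\qquad\|\nabla(\psi_{j+1}-\psi_j)\|_r\le Cd_j^{-3/r'}.
\end{equation}
In the variable $x$, the field $\psi_j^i=\psi_j((\cdot-x_i)/\rho)$ carries the flux $\rho^2$.

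\emph{The outer field.} To a node $b$ of generation $k\ge1$ attach the bump with centre $b+\ell_ke_3$ and radius $\ell_k/4$. To a node of generation $0$ attach the bump $\zeta_*$ of its cell. Let $q\in\R^N$. From the bump of each node, send a jet to the bump of each child, with flux $\rho^2\sum q_i$, the sum being over the leaves below that child. Call the total field $\Theta[q]$. It has sinks of strength $\rho^2q_i$ at the bumps $\zeta_*$, and a source of strength $\rho^2\sum_iq_i$ at the bump of the root.

A jet starting in generation $k$ lies in the corresponding cube $Q_b$, at height at least $c\ell_k$. Any pipe reaching that height belongs to a generation $j$ with $\ell_j\gg\ell_k$, and is far from $Q_b$. So $\Theta[q]$ is supported in $Q\setminus K_\e$. By \eqref{jet} and H\"older's inequality, generation $k$ has energy at most $C\kappa|q|_r^r(4^k\rho^3/\ell_k^3)^{r-1}$. Summing the norms gives
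\begin{equation}\label{Theta}
\|\Theta[q]\|\le C\kappa^{1/r}L^{-3/r'}|q|_r,\qquad\|\Theta[q]\|_1\le CN\rho^2|q|_r=o(1)|q|_r.
\end{equation}

\emph{The inner field.} Let $\Xi$ carry the flux $\rho^2$ from the bump $\zeta_{j_*}$ of every leaf to the root, along the pipes. In generation $k$ we use jets of radius $t_k/2$, with flux at most $4^k\rho^2$. At the apex of the funnel and at the junctions, we change the radius by successive factors of at most two. Put
\[
\cK^r=Lt^{2-3r}.
\]
By \eqref{jet}, the stubs have energy at most $C\kappa\cK^r$. The transitions at their two ends have energy at most $C_\gamma\kappa t^{3-3r}$. Generation $k\ge1$ has energy at most
\begin{equation}\label{genk}
C4^{m-k}(4^k\rho^2)^rt_k^{2-3r}\ell_k\le C\kappa Lt^{1-3r/2}(\Lambda2^{-r})^k.
\end{equation}
For small $t$ the stubs dominate, so
\begin{equation}\label{Xi}
\|\Xi\|\le C\kappa^{1/r}\cK.
\end{equation}

\subsection{The flow near the leaves}

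Let $Z$ be the Stokes flow past the unit ball with velocity $e_1$ at infinity:
\[
Z=\curl\big(\tfrac12h(|y|)\,e_1\times y\big),\qquad h(s)=\Big(1-\frac3{2s}+\frac1{2s^3}\Big)1_{s\ge1}.
\]
With $p_Z=-\frac34y_1|y|^{-3}$, the stress $DZ-p_Z\,{\rm Id}$ is divergence free in $\{|y|>1\}$. Its traction on the unit sphere is the constant vector $\frac34e_1$. Hence, for every $w\in C_c^\infty(\R^3;\R^3)$,
\begin{equation}\label{Stokes}
\int DZ:Dw=\int_{|y|>1}p_Z\dv w-\frac34\int_{|y|=1}w_1.
\end{equation}
Moreover $|DZ|\le C|y|^{-2}$ and $\int|DZ|^2=3\pi$. By dominated convergence as $r\to2$,
\begin{equation}\label{near2}
\int|DZ|^r=3\pi+\eta,\qquad\|S(DZ)-DZ\|_{r'}=\eta.
\end{equation}

\begin{lemma}\label{lem:upper}
We have $\cE(u^+)\le\int|Du^+|^r+2\kappa(3\pi+\eta)$.
\end{lemma}

\begin{proof}
Let $\chi_L\in C_c^\infty(B_*)$ be a standard radial cut-off equal to $1$ on $\frac12B_*$. Let $\chi_0$ be radial and smooth, zero on $B(0,2)$, and one outside $B(0,3)$. Put
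\[
A_*=\tfrac12\big(1+\chi_L(h-1)\big)e_1\times y-\tfrac12\nabla(\chi_0y_2y_3).
\]
Then $A_*$ vanishes in the unit ball and on the $y_1$-axis, and equals $-y_3e_2$ near $\partial B_*$. Its first and second derivatives are bounded, and $\int|D\curl A_*|^r=3\pi+\eta$.

In $\{x_2>0\}$, let $A$ equal $\rho A_*(y)$ in the cells and $-\chi x_3e_2$ elsewhere. Let $\phi_k$ be a smooth cut-off that equals $1$ within distance $3t_k$ of the segments of generation $k$ and vanishes beyond distance $4t_k$. Define $Y_\e=\curl(A\prod_k(1-\phi_k))$, extended as an even field. The potential vanishes near the pipes and vanishes to second order on the leaves, so $Y_\e\in V_\e$.

At a point of $\mathcal P_4$, let $k$ be the lowest generation with a segment within distance $4t_k$. There $|A|\le Ct_k$, and hence $|\nabla Y_\e|\le C/t_k$. By \eqref{pipes}, the energy of $Y_\e$ in $\mathcal P_4$ is at most $\eta\kappa$. Outside $\mathcal P_4$ and the cells, $Y_\e=u^+$. Thus $Y_\e\weak u^+$, and its energy obeys the stated bound.
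\end{proof}

Let $u_\e\in V_\e$ satisfy $u_\e\weak u^+$ and $\int|Du_\e|^r\to\cE(u^+)$. By density and convexity, we may take $u_\e\in\Cs(\Om_\e)$ and even. We have
\begin{equation}\label{Taylor}
|A+B|^r\le|A|^r+rS(A):B+C|B|^r.
\end{equation}
Comparing $u_\e$ with $u_\e+\delta v_\e$ and letting $\delta\to0$ from both sides, we obtain
\begin{equation}\label{tame}
\int S(Du_\e):Dv_\e\to0\qquad\text{whenever }v_\e\in V_\e,\ v_\e\weak0.
\end{equation}

Write $U_i(y)=u_\e(x_i+\rho y)$, and let $q_i$ be the flux of $U_i$ into the funnel. Since $u_\e$ is even, no fluid crosses $\{x_2=0\}$ inside the trunk. Therefore
\begin{equation}\label{sumq}
\av q_i=0.
\end{equation}
Let $\Gamma_j$ be the union of $\mathcal P_1\cap\{x_2>0\}$ and the parts $\{y_1<s_j\}$ of the $N$ funnels. Define
\[
E_j=\frac1\kappa\int_{\Gamma_j}|Du_\e|^r,\qquad P_{i,j}=\int_{B_*}S(DU_i):D\psi_j.
\]
Up to sign, $P_{i,j}$ measures the pressure at depth $j$ in the $i$-th funnel.

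\begin{lemma}\label{lem:close}
We have $\int_Q|\nabla u_\e|^r\le C\kappa$, $E_0\le C\gamma^4$, and $|P_{\cdot,0}-\frac34|_{r'}\le C\gamma^{1/3}$.
\end{lemma}

\begin{proof}
Let $Q^*=Q\cup\Gamma_0$. Note that $Du^+=0$ on $Q$ and that the trunk has vanishing volume. Weak lower semicontinuity outside $Q^*\cup MQ^*$ and Lemma~\ref{lem:upper} give
\begin{equation}\label{Qstar}
\frac1\kappa\int_{Q^*}|Du_\e|^r\le3\pi+\eta.
\end{equation}
Since $u_\e\to e_1$ in $L^r(Q)$, Korn's inequality proves the first claim.

Let $\bar U_i$ be the mean of $U_i$ over $B_*$. By Poincar\'e's inequality, the means of $u_\e$ over a cube $Q_b$ of generation $k$ and over one of its children differ by at most $C(\ell_k^{r-3}\int_{Q_b}|\nabla u_\e|^r)^{1/r}$. In the norm $|\cdot|_r$, these differences are bounded by $C\beta_k^{1/r}$. Summing over $k$ and using \eqref{beta}, we find $|\bar U-e_1|_r=\eta$.

Apply \eqref{Stokes} to $w=\chi_L(U_i-\bar U_i)$. The terms from $\{|y|>L/8\}$ are bounded by $CL^{-1/2}\|\nabla U_i\|_{L^r(B_*)}$. Thus
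\[
\av\int_{B_*}DZ:DU_i=3\pi-\frac34\av\int_{|y|=1}U_i\cdot e_1+\eta.
\]
On the unit sphere, $U_i$ vanishes except in the stub and at the mouth of the funnel. We apply the trace, Poincar\'e and Korn inequalities at the scale of each opening, where $U_i$ vanishes on the side walls. The stub contributes $O(t^{3/r'})=\eta$. At the mouth, the normal differs from $e_1$ by at most $\gamma$, and the normal fluxes cancel by \eqref{sumq}. The mouth therefore contributes at most
\[
C\gamma^{1+3/r'}\Big(\av\int_{\mathcal C\cap B(0,1)}|DU_i|^r\Big)^{1/r}.
\]

Now let $\mathsf b(A,B)=|B|^r-|A|^r-rS(A):(B-A)$, and put
\[
X=\av\int_{B_*}\mathsf b(DZ,DU_i)+\frac1\kappa\int_{Q^*\setminus\text{cells}}|Du_\e|^r.
\]
In the unit ball $DZ=0$, so $\mathsf b(DZ,DU_i)=|DU_i|^r$ there. By \eqref{near2}, \eqref{Qstar} and the preceding estimates,
\[
X\le r\Big(3\pi-\av\int_{B_*}DZ:DU_i\Big)+\eta\le C\gamma^{1+3/r'}X^{1/r}+\eta.
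\]
Hence $X\le C\gamma^5$. Since $\mathsf b(A,B)\ge c(|A|+|B|)^{r-2}|A-B|^2$, H\"older's inequality yields
\begin{equation}\label{close}
\av\int_{B_*}|DU_i-DZ|^r\le CX^{r/2}\le C\gamma^4.
\end{equation}
The integral of $|DZ|^r$ over the stub is $\eta$, so $E_0\le C\gamma^4$.

Finally, $\psi_0$ has flux $1$ into the unit ball, and $|\psi_0|\le C\gamma^{-2}$. By \eqref{Stokes},
\[
\int DZ:D\psi_0=\tfrac34+O(\gamma)+\eta.
\]
Use $|S(A)-S(B)|\le C|A-B|^{r-1}$ together with \eqref{psi}, \eqref{near2} and \eqref{close}. This gives
\[
|P_{\cdot,0}-\tfrac34|_{r'}\le C\gamma^{4/r'}\gamma^{-3/r'}+C\gamma+\eta\le C\gamma^{1/3}.\qedhere
\]
\end{proof}

\subsection{The pressure in the pipes}

\begin{lemma}\label{lem:pipe}
Let $\Pi=\gamma+\max_{j\le j_*}|P_{\cdot,j}-\frac34|_{r'}$. Then $\Pi\le C\gamma^{1/3}$ and $E_{j_*}^{1/r'}\cK\le C\gamma^{1/3}$.
\end{lemma}

\begin{proof}
Fix $j<j_*$. Let $\chi_j$ equal $1$ on $\Gamma_{j+1}$ and $0$ outside $\Gamma_j$. On each slice $\Sigma_j$, let it be a standard cut-off in $y_1$. Then $\int_{\Sigma_j}\nabla\chi_j\cdot U_i=q_i$. Bogovski\u\i's operator on $\Sigma_j$ gives $w_i$ with
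\[
\dv w_i=q_i\zeta_j-\nabla\chi_j\cdot U_i,\qquad\|\nabla w_i\|_r+\|\nabla(\chi_jU_i)\|_{L^r(\Sigma_j)}\le C\|DU_i\|_{L^r(\Sigma_j)}.
\]
Here we used the Poincar\'e and Korn inequalities, as $U_i$ vanishes on the wall of the cone. Consider
\[
v_\e=\chi_ju_\e+\sum_i\Big(w_i\big((\cdot-x_i)/\rho\big)+q_i\psi_j^i\Big)+\Theta[q],
\]
extended as an even field. It is solenoidal by \eqref{psi} and \eqref{sumq}. It belongs to $V_\e$, is bounded, and tends weakly to zero. Insert it into \eqref{tame}. By \eqref{sumq}, $\av q_iP_{i,j}=\av q_i(P_{i,j}-\frac34)$. By \eqref{Theta} and Lemma~\ref{lem:close}, the outer field contributes at most $\gamma|q|_r$. Therefore
\[
E_{j+1}\le C(E_j-E_{j+1})+\Pi|q|_r+o(1).
\]
With $\theta=C/(C+1)<1$, iteration gives
\begin{equation}\label{decay}
E_j\le\theta^jE_0+C\Pi|q|_r+o(1),\qquad0\le j\le j_*.
\end{equation}
Since $\theta$ is an absolute constant, we may assume that $\gamma$ satisfies $\theta\le(1-\gamma)^{10}$. Then $\theta^{j_*}\le Ct^{10}$.

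The flux $q_i$ passes through every cross-section of the $i$-th stub. Poincar\'e's inequality on these sections and Korn's inequality give
\[
|q|_r\le CE_{j_*}^{1/r}/\cK.
\]
For small $t$ and large $n$, both $t^{10}$ and the errors $o(1)$ are smaller than $(\gamma/\cK)^{r'}$. So \eqref{decay} with $j=j_*$ and Young's inequality yield
\begin{equation}\label{Ej}
E_{j_*}+\Pi|q|_r\le C(\Pi/\cK)^{r'}.
\end{equation}
By \eqref{psi}, $|P_{\cdot,j+1}-P_{\cdot,j}|_{r'}\le C(E_j/d_j^3)^{1/r'}$. Sum over $j$ and use \eqref{decay}, \eqref{Ej} and Lemma~\ref{lem:close}:
\[
\Pi\le C\gamma^{1/3}+C\sum_{j\ge0}\big(\gamma\,\theta^{j/2}\big)^{1/r'}+C_\gamma\frac{t^{-3/r'}}{\cK}\,\Pi.
\]
Since $t^{-3/r'}/\cK=(t/L)^{1/r}$, the last term can be absorbed. This proves the first bound, and \eqref{Ej} gives the second.
\end{proof}

\subsection{Proof of Theorem \ref{thm:nonlocal}}

\emph{Step 1: a circulation through the tree.} Extend $\sum_i\psi_{j_*}^i+\Theta[(1,\dots,1)]+\Xi$ as an odd field. Its only sources and sinks are at the two roots and at the two outer bumps above them. They all have strength $N\rho^2$. Cancel them by one jet along the trunk and one jet between these two bumps. Both jets have vanishing energy, by \eqref{genk} and because $N\rho^2\to0$.

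The resulting odd field $\Psi_\e$ belongs to $V_\e$, is bounded, and tends weakly to zero. By \eqref{Theta}, \eqref{Xi} and Lemma~\ref{lem:pipe},
\begin{equation}\label{pair}
\frac1\kappa\int_{x_2>0}S(Du_\e):D\Psi_\e\ge\av P_{i,j_*}-CE_{j_*}^{1/r'}\cK-\eta\ge\frac34-C\gamma^{1/3}\ge\frac12.
\end{equation}
The last inequality fixes $\gamma$, and with it $r_0$.

\emph{Step 2: reversing one half of the flow.} We modify $u_\e$ in the slab $\{0<x_2<1\}$ so that it vanishes near $\{x_2=0\}$. In this slab $u_\e\to0$ in $L^r$. The flux through the planes $x_2={\rm const}$ is zero, both inside and outside the trunk.

Outside the trunk, multiply $u_\e$ by a fixed cut-off in $x_2$ with values in $[0,1]$, and correct the divergence. This part of the slab is a union of four boxes with uniform overlaps, so the correction tends to zero in $W^{1,r}$. Inside the trunk, choose a cube of side $2t_m$ on which $\int|Du_\e|^r\le C_{r,L}t_m\to0$. Cut off across this cube and correct the divergence in it. Neither operation increases the energy by more than $o(1)$.

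Extend the result from $\{x_2>0\}$ as an odd field $\tilde u_\e\in V_\e$. Then $\tilde u_\e\weak u_1-u_2$ and $\limsup\int|D\tilde u_\e|^r\le\cE(u^+)$. Since $D\Psi_\e\to0$ in $L^r$ on the slab, \eqref{pair} and symmetry give
\[
\int_\Om S(D\tilde u_\e):D\Psi_\e\ge\kappa-o(1).
\]

\emph{Step 3: conclusion.} For $\delta>0$, \eqref{Taylor} implies
\[
\cE(u_1-u_2)\le\liminf\int|D(\tilde u_\e-\delta\Psi_\e)|^r\le\cE(u^+)-r\delta\lim\kappa+C\delta^r\limsup\|\Psi_\e\|^r.
\]
Since $r>1$ and $\lim\kappa>0$, a small $\delta$ gives the strict inequality in \eqref{gap}. The finiteness is Lemma~\ref{lem:upper}. \qed

\appendix
\section{Proof of Proposition \ref{prop:collapse}}\label{app}

Under (H2), fix a smooth $\vartheta:[0,\infty)\to[0,1]$ that equals $0$ on $[0,\frac43]$ and $1$ on $[\frac53,\infty)$. Put
\begin{equation}\label{explicit}
\Phi_\e(x)=x_i+\vartheta(|x-x_i|/a_i)(x-x_i)\quad\text{in }B(x_i,2a_i),
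\end{equation}
and $\Phi_\e=\id$ elsewhere. In the $i$-th ball $|\nabla^2\Phi_\e|\le C/a_i$, and $\sum_ia_i^3\to0$. This gives (i)--(iii). The case (H1) rests on the following lemma.

\begin{lemma}\label{lem:Radon}
Let $\phi:\R^3\to[0,1]$ be Lipschitz with compact support. There is $G=G[\phi]\in W^{2,\infty}(\R^3;\R^3)$ with $G(0)=0$, $|G|\le C\operatorname{diam}\supp\phi$, $|\nabla G|\le C$, and $\nabla G\to0$ at infinity, such that
\[
\nabla G=-{\rm Id}\quad\text{on }\{\phi=1\},\qquad\|\nabla^2G\|_s\le C_s\|\nabla\phi\|_s\quad\text{for all }s\in(2,\infty).
\]
\end{lemma}

\begin{proof}
For $\theta\in\mathbb S^2$ and $\tau\in\R$, define
\[
g(\theta,\tau)=\max_{x\cdot\theta=\tau}\phi(x),\qquad G(x)=-\frac3{4\pi}\int_{\mathbb S^2}\theta\int_0^{\theta\cdot x}g(\theta,\tau)\,d\tau\,d\theta.
\]
Then
\[
\nabla G(x)=-\frac3{4\pi}\int_{\mathbb S^2}\theta\otimes\theta\,g(\theta,\theta\cdot x)\,d\theta.
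\]
If $\phi(x)=1$, then $g(\theta,\theta\cdot x)=1$ for every $\theta$, so $\nabla G(x)=-{\rm Id}$. The function $g$ is Lipschitz and compactly supported in $\tau$, uniformly in $\theta$. This gives all claims except the last estimate.

Fix indices $i,j$. For a function $b(\theta,\tau)$ that is Lipschitz and compactly supported in $\tau$, uniformly in $\theta$, let
\[
\mathsf Rb(x)=\nabla\int_{\mathbb S^2}\theta_i\theta_j\,b(\theta,\theta\cdot x)\,d\theta.
\]
We must estimate $\|\mathsf Rg\|_s$. We have
\begin{equation}\label{R}
\|\mathsf Rb\|_\infty\le C\|\partial_\tau b\|_\infty,\qquad\|\mathsf Rb\|_2\le C\|b\|_{L^2(\mathbb S^2\times\R)}.
\end{equation}
The first bound is clear. For the second, let $\hat b$ be the Fourier transform in $\tau$. At $\xi=\varrho\theta$, the Fourier transform of $\mathsf Rb$ is bounded by $C\varrho^{-1}(|\hat b(\theta,\varrho)|+|\hat b(-\theta,-\varrho)|)$. The bound follows from Plancherel's theorem in polar coordinates.

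Let $\mathcal M$ be the maximal operator, and put $O_k=\{\mathcal M|\nabla\phi|>2^k\}$ for $k\in\mathbb Z$. These sets are open, bounded, decreasing in $k$, and empty for large $k$. The restriction of $\phi$ to $\R^3\setminus O_k$ is $C2^k$-Lipschitz. Let $\phi_k$ be an extension with the same constant, and let $g_k(\theta,\tau)=\max_{x\cdot\theta=\tau}\phi_k(x)$. Then $|\partial_\tau g_k|\le C2^k$, and $g_k=g$ for large $k$. Since $\phi_{k+1}=\phi_k$ outside $O_k$,
\[
|g_{k+1}-g_k|(\theta,\tau)\le C2^k\max_{x\cdot\theta=\tau}\operatorname{dist}(x,\R^3\setminus O_k).
\]
If this maximum equals $d$, then the section of $O_k$ by the plane $\{x\cdot\theta=\tau\}$ contains a disc of radius $d$. Its area is therefore at least $\pi d^2$. By Fubini's theorem,
\[
\int_\R|g_{k+1}-g_k|^2\,d\tau\le C4^k|O_k|\qquad\text{for every }\theta.
\]
Write $g=g_l+\sum_{k\ge l}(g_{k+1}-g_k)$. By \eqref{R} and Chebyshev's inequality, for a suitable $C_0$,
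\[
|\{|\mathsf Rg|>C_02^l\}|\le C4^{-l}\Big(\sum_{k\ge l}2^k|O_k|^{1/2}\Big)^2.
\]
Put $\alpha_k=2^{ks/2}|O_k|^{1/2}$. Since $s>2$, Young's inequality for sequences and the maximal theorem give
\[
\|\mathsf Rg\|_s^s\le C_s\sum_l\Big(\sum_{k\ge l}2^{-(k-l)(s-2)/2}\alpha_k\Big)^2\le C_s\sum_k2^{ks}|O_k|\le C_s\|\nabla\phi\|_s^s.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:collapse} under (H1)]
Fix $s$ with $2<s<\min\{r,3\}$.

\emph{Step 1: a first map.} Since $\phi_\e\to0$ in measure, there are $\delta_\e\to0$ with $|\{\phi_\e>\delta_\e\}|\to0$. Replace $\phi_\e$ by
\[
\min\{1,(\phi_\e-\delta_\e)_+/(1-2\delta_\e)\}.
\]
The new function takes values in $[0,1]$, equals $1$ near $K_\e$, and tends to zero in $W^{1,s}$. Moreover, $\limsup\int\psi|\nabla\phi_\e|^r\le\int\psi\,d\mu$ for continuous $\psi\ge0$.

By Lemma~\ref{lem:Radon}, $\nabla^2G[\phi_\e]$ is bounded in $L^r$ and tends to zero in $L^s$. By Sobolev's inequality and the uniform gradient bound, $\nabla G[\phi_\e]\to0$ in $L^q_{loc}$ for all $q<\infty$. Hence $G[\phi_\e]\to0$ locally uniformly. The same holds for $G[\tilde\chi\phi_\e]$ with any fixed cut-off $\tilde\chi$. The map $\Phi_\e^0=\id+G[\phi_\e]$ is thus locally constant near $K_\e$ and converges to the identity locally uniformly.

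\emph{Step 2: the local bound.} Fix $\delta>0$. Let $\chi_j\ge0$ be finitely many smooth functions with $\sum_j\chi_j\le1$, and with equality near $\overline\Om$. Let $\tilde\chi_j$ be cut-offs equal to $1$ near $\supp\chi_j$. We choose the supports of the $\tilde\chi_j$ with diameter at most $\delta$ and with bounded overlap. Define
\[
G_\e^\delta=\sum_j(\chi_j\circ\Phi_\e^0)\,G[\tilde\chi_j\phi_\e].
\]
For small $\e$, we have $\tilde\chi_j=1$ near $\supp(\chi_j\circ\Phi_\e^0)$. Near $K_\e$, the factors $\chi_j\circ\Phi_\e^0$ are locally constant and sum to one. Therefore $\nabla G_\e^\delta=-{\rm Id}$ near $K_\e$.

By Step 1, $G_\e^\delta$ is supported in a fixed ball, tends to zero in $W^{2,s}$, and satisfies $|\nabla G_\e^\delta|\le C+o(1)$. Also
\[
\nabla^2G_\e^\delta-\sum_j(\chi_j\circ\Phi_\e^0)\nabla^2G[\tilde\chi_j\phi_\e]\to0\quad\text{in }L^r.
\]
Jensen's inequality and Lemma~\ref{lem:Radon} give, for continuous $\psi\ge0$,
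\[
\limsup_{\e\to0}\int\psi|\nabla^2G_\e^\delta|^r\le C\sum_j\mu(\supp\tilde\chi_j)\max_{\supp\tilde\chi_j}\psi.
\]
The constant does not depend on $\delta$, and the upper limit of the right-hand side as $\delta\to0$ is at most $C\int\psi\,d\mu$. Letting $\delta=\delta(\e)\to0$ slowly, we obtain fields $G_\e$ supported in a fixed ball such that
\[
\nabla G_\e=-{\rm Id}\ \text{ near }K_\e,\quad|\nabla G_\e|\le C,\quad\|G_\e\|_{W^{2,s}}\to0,\quad\limsup\int\psi|\nabla^2G_\e|^r\le C\int\psi\,d\mu.
\]

\emph{Step 3: the identity outside a small set.} Apply Lemma~\ref{lem:FJM} on a larger ball with $\lambda=\|G_\e\|_{W^{2,s}}^{1/2}$, and multiply by a fixed cut-off. This gives compactly supported $H_\e$ with
\[
\|H_\e\|_{W^{2,\infty}}\to0,\qquad|\{H_\e\ne G_\e\}|\to0.
\]
For small $\e$, the map $\id+H_\e$ is a diffeomorphism, and $(\id+H_\e)^{-1}-\id\to0$ in $W^{2,\infty}$. Set
\[
\Phi_\e=(\id+H_\e)^{-1}\circ(\id+G_\e).
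\]
This map is locally constant near $K_\e$, is uniformly Lipschitz, and converges uniformly to the identity. It equals the identity wherever $H_\e=G_\e$. Finally, $|\nabla^2\Phi_\e|\le C|\nabla^2G_\e|+o(1)$ uniformly, and $\nabla^2\Phi_\e=0$ outside a fixed ball. This proves (i)--(iii).
\end{proof}

\end{document}
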